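\documentclass{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{tikz}

\newcommand{\NP}{\mathcal{NP}}

\begin{document}

\title{A Short Proof that Straight-Line RAC Drawing is NP-Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In a straight-line \emph{RAC drawing} of a graph, the edges are
segments and may cross only at right angles. Argyriou, Bekos and
Symvonis proved that deciding whether such a drawing exists is
$\NP$-hard. Their proof, like the later one by Schaefer, depends on
gadgets whose embeddings must be shown to be forced. We give a short
proof that needs no such gadget. It adapts a bin packing reduction
known from $1$-planarity, and its analysis of arbitrary RAC drawings
uses one geometric fact: no edge crosses two edges that share an
endpoint. The graphs of the reduction have pathwidth at most $4$ and a
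feedback vertex set of size $3$.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Crossings make a graph drawing harder to read, but experiments suggest
that they do little harm when the crossing angles are
large~\cite{HHE08}. This led Didimo, Eades and Liotta~\cite{DEL11} to
study \emph{right angle crossing drawings}, or \emph{RAC drawings},
where edges may cross only perpendicularly. With three bends per edge,
every graph can be drawn in this way~\cite{DEL11}. Without bends, it
is $\NP$-hard to tell which graphs can, as Argyriou, Bekos and
Symvonis~\cite{ABS12} showed.

In this paper, we give a simpler proof of their theorem. The idea is
that a path of $B$ edges can cross at most $B$ of the edges at a given
vertex $s$, because a segment meets at most one perpendicular from
$s$. The bound is attained when the path is inscribed in a circle
around $s$. Such a path therefore behaves as a bin of capacity $B$.
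From the literature, the proof takes only the strong $\NP$-hardness of
$3$-Partition and basic plane topology.

\subsection{Related Work}
\label{sec:related-work}

Argyriou et al.~\cite{ABS12} reduce from $3$-SAT. They determine the
RAC embeddings of a nine-vertex graph through a long case analysis,
and then assemble copies of it into a frame, variable gadgets and
clause gadgets. Angelini et al.~\cite{ABKKPU23} adapted this reduction
to drawings whose crossing edges are axis-parallel. Bekos et
al.~\cite{BDLMM17} proved $\NP$-hardness for straight-line RAC
drawings that are also \emph{$1$-planar}, i.e., have at most one
crossing per edge. Schaefer~\cite{S23} proved the stronger result that
the unrestricted problem is $\exists\mathbb{R}$-complete. He simulates
arithmetic with vertices that have prescribed angles, and enforces
these angles by gadgets with forced embeddings. Brand et
al.~\cite{BGRS24} gave fixed-parameter algorithms with respect to the
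feedback edge number and the vertex cover number.

Our reduction descends from the one by which Grigoriev and
Bodlaender~\cite{GB07} proved that $1$-planarity is $\NP$-hard. There,
uncrossable walls divide the plane into the bins of a $3$-Partition
instance. Grilli~\cite{G16} used such walls for simultaneous RAC
drawings of two graphs, where shared edges are uncrossable by
definition, and Firbas~\cite{F26} reduced bin packing to straight-line
$1$-planarity.

The closest construction is that of Gima, Kobayashi and
Okada~\cite{GKO25} for $1$-planarity. Apart from the number of paths
that simulate an uncrossable edge, our graph is theirs with two
changes. First, we make all edges at one of its two poles uncrossable.
This limits the capacity of the bins, although an edge of a RAC
drawing may be crossed many times. Second, we insert a bin of capacity
zero, which makes room for a drawing with straight edges and right
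angles. The greedy choice of uncrossed paths in Lemma~\ref{lem:thick}
is due to Schaefer~\cite{S23}; we include the argument in full. Our
contribution consists of the two changes, the use of
Property~\ref{prp:fan} to bound the capacity, and the explicit RAC
drawing.

Section~\ref{sec:preliminaries} fixes the terminology and records two
basic properties. Section~\ref{sec:gadget} shows how to protect edges
from crossings, and Section~\ref{sec:np} contains the reduction.
Section~\ref{sec:conclusions} lists some questions.

\section{Preliminaries}
\label{sec:preliminaries}

Graphs are finite, simple and undirected. A \emph{drawing} maps the
vertices to distinct points of the plane and the edges to simple
polylines between their endpoints. As usual, no edge passes through a
vertex and no two edges overlap. Two edges \emph{cross} if they share
a point that is not a vertex. In a \emph{straight-line RAC drawing},
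each edge is a segment and any two crossing edges are perpendicular.
The following property is well known (see, e.g.,~\cite{S23}).

\begin{property}
\label{prp:fan}
No edge of a straight-line RAC drawing crosses two edges that have a
common endpoint.
\end{property}

\begin{proof}
Suppose that $e$ crosses two edges incident to $v$. Both lie on the
line through $v$ perpendicular to $e$. Both contain $v$ and the point
where this line meets $e$, so they overlap. \qed
\end{proof}

A polyline \emph{runs through} a region if it lies in that region,
except for its two ends. The next property is a standard consequence
of the Jordan curve theorem for polygons (see~\cite[Sections~4.1
and~4.2]{D17}). The unbounded region counts as a region.

\begin{property}
\label{prp:walls}
Consider $k\geq 3$ simple polylines that join two points $s$ and $t$
and are otherwise disjoint.
\begin{enumerate}
\item[(a)] They divide the plane into $k$ regions, and the boundary of
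each region consists of two of the polylines.
\item[(b)] Let $R$ be a region with boundary polylines $W$ and $W'$.
A simple polyline that runs through $R$ from $s$ to $t$ meets every
polyline, simple or not, that runs through $R$ from an inner point of
$W$ to an inner point of $W'$.
\end{enumerate}
\end{property}

\section{A Gadget for Uncrossed Edges}
\label{sec:gadget}

Let $H$ be a graph with $h$ edges, each labeled \emph{thin} or
\emph{thick}. We call a drawing of $H$ \emph{clean} if
\begin{itemize}
\item the thin edges form a straight-line RAC drawing, and
\item every thick edge has at most one bend and crosses no edge.
\end{itemize}
Let $H^*$ be the unlabeled graph obtained from $H$ by replacing each
thick edge $(u,v)$ with $4h$ paths of length two from $u$ to $v$, each
with its own new middle vertex.

\begin{lemma}
\label{lem:thick}
$H^*$ has a straight-line RAC drawing if and only if $H$ has a clean
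drawing.
\end{lemma}

\begin{proof}
Take a straight-line RAC drawing of $H^*$ and select all thin edges.
Then go through the thick edges of $H$, and for each of them select
one of its $4h$ paths that crosses no edge selected before. To see
that this is possible, let $(u,v)$ be the current thick edge. Fewer
than $2h$ edges have been selected so far. By Property~\ref{prp:fan},
each of them crosses at most one edge at $u$ and at most one at $v$.
So fewer than $4h$ of the paths are excluded. At the end, the selected
edges form a clean drawing of $H$, in which the middle vertices serve
as bends.

Conversely, take a clean drawing of $H$ and replace the thick edges
one at a time. Let $p$ be the bend of the thick edge $(u,v)$, or any
inner point if the edge is straight. Choose a line through $p$ that
strictly separates $u$ from $v$, and put the $4h$ middle vertices at
distinct points of this line. The resulting paths meet each other only
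at $u$ and $v$. The segments $up$ and $pv$ meet the rest of the
drawing only at $u$ and $v$, so the same holds for the new paths if
their middle vertices are close enough to $p$. Thus we obtain a
straight-line drawing of $H^*$ with no new crossings. \qed
\end{proof}

\section{Recognizing Straight-Line RAC Graphs is NP-hard}
\label{sec:np}

\begin{theorem}[Argyriou, Bekos and Symvonis \cite{ABS12}]
\label{thm:main}
Deciding whether a given graph has a straight-line RAC drawing is
$\NP$-hard.
\end{theorem}

\begin{proof}
We reduce from the following packing problem. The input consists of
positive integers $a_1,\ldots,a_q$, $B$ and $m\geq 2$, written in
unary, with $a_1+\cdots+a_q=mB$. The question is whether
$a_1,\ldots,a_q$ can be split into $m$ groups of sum $B$ each. This
problem is $\NP$-hard, since its special case with $q=3m$ and
$B/4<a_i<B/2$ is $3$-Partition, which is strongly
$\NP$-complete~\cite{GJ79}.

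Let $n=mB$. The graph $H$ has two \emph{poles} $s$ and $t$ and the
following parts (see Figure~\ref{fig:reduction}).
\begin{itemize}
\item The \emph{rim} is a path $r_0,r_1,\ldots,r_n$ of thin edges,
closed to a cycle by the thick edge $(r_n,r_0)$.
\item For $j=0,\ldots,m$, let $w_j=r_{jB}$. The \emph{wall} $W_j$
consists of the thick edges $(s,w_j)$ and $(w_j,t)$.
\item For $i=1,\ldots,q$, the $i$-th \emph{item} is a path of thin
edges on $a_i$ new vertices. Each of the $n$ item vertices is joined
to $s$ by a thin edge and to $t$ by a thick edge.
\end{itemize}
The reduction outputs $H^*$, which has size $O(n^2)$ and can be built
in polynomial time. By Lemma~\ref{lem:thick}, it suffices to show that
$H$ has a clean drawing if and only if the packing instance has a
solution.

\begin{figure}[tb]
\centering
\begin{tikzpicture}[scale=1.9,
    fat/.style={line width=2pt,black!40,line join=round}]
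  \coordinate (s) at (0,0);
  \coordinate (t) at (0,3);
  \foreach \k in {0,...,8}{
    \pgfmathsetmacro{\ang}{45+11.25*\k}
    \coordinate (r\k) at (\ang:1);}
  \foreach \k in {1,...,8}{
    \pgfmathsetmacro{\ang}{39.375+11.25*\k}
    \pgfmathsetmacro{\xx}{2*cos(\ang)/sin(\ang)}
    \coordinate (v\k) at (\xx,2);}
  \draw[dotted,black!60] (-2.3,2)--(2.3,2) node[right,black]{$L$};
  \draw[fat] (s)--(2,2)--(t)--(-2,2)--cycle;
  \draw[fat] (s)--(t);
  \draw[fat] (r8)--(0,-1)--(r0);
  \foreach \k in {1,...,8}{
    \draw[fat] (v\k)--(t);
    \draw (s)--(v\k);}
  \draw (r0)--(r1)--(r2)--(r3)--(r4)--(r5)--(r6)--(r7)--(r8);
  \draw[semithick] (v2)--(v4) (v5)--(v6) (v7)--(v8);
  \foreach \k in {0,...,8}{\fill (r\k) circle (0.022);}
  \foreach \k in {1,...,8}{\filldraw[fill=white] (v\k) circle (0.032);}
  \fill (s) circle (0.035) node[below=2pt]{$s$};
  \fill (t) circle (0.035) node[above=2pt]{$t$};
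  \node[right=4pt] at (r0) {$r_0=w_0$};
  \node[left=4pt] at (r8) {$w_2=r_8$};
  \node[below left,xshift=-5pt] at (v1) {$v_1$};
  \node[below right,xshift=5pt] at (v8) {$v_8$};
\end{tikzpicture}
\caption{A clean drawing of $H$ for $m=2$, $B=4$ and the numbers
$1,3,2,2$. Thick edges are gray and item vertices are white.}
\label{fig:reduction}
\end{figure}

\medskip\noindent
\emph{From a drawing to a packing.} Consider a clean drawing of $H$.
The walls are uncrossed, so by Property~\ref{prp:walls}(a) they divide
the plane into $m+1$ regions. The vertices $w_0,\ldots,w_m$ divide the
rim into paths $P_0,\ldots,P_m$, where $P_j$ leads from $w_{j-1}$ to
$w_j$ and indices are taken modulo $m+1$. Thus $P_0$ is a single thick
edge, and every other $P_j$ consists of $B$ thin edges.

Path $P_j$ meets the walls only at its ends, so it runs through one
region $R_j$. The boundary of $R_j$ contains $w_{j-1}$ and $w_j$, and
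hence consists of $W_{j-1}$ and $W_j$. Since $m\geq 2$, different
values of $j$ give different pairs of walls. Therefore
$R_0,\ldots,R_m$ are distinct, and they are all the regions.

Each item is connected and avoids the walls, so it lies in a single
region. Let $v$ be an item vertex in $R_j$. The path $s,v,t$ is drawn
as a simple polyline that runs through $R_j$, so it meets $P_j$ by
Property~\ref{prp:walls}(b). The two paths have no common vertex, and
thick edges are uncrossed. Hence $(s,v)$ crosses a thin edge of $P_j$.
By Property~\ref{prp:fan}, different vertices $v$ need different thin
edges of $P_j$. It follows that $R_0$ contains no item vertex and that
each of $R_1,\ldots,R_m$ contains at most $B$. As there are $mB$ item
vertices, each of $R_1,\ldots,R_m$ contains exactly $B$. Grouping the
items by region solves the packing instance.

\medskip\noindent
\emph{From a packing to a drawing.} Given a solution, list the item
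vertices as $v_1,\ldots,v_n$, group by group and item by item,
following each item along its path. Then every item edge has the form
$(v_k,v_{k+1})$, where $k$ is not a multiple of $B$.

Put $s=(0,0)$ and $t=(0,3)$, and let $L$ be the line $y=2$. Let
$\rho_0,\ldots,\rho_{2n}$ be the rays from $s$, in counterclockwise
order, that cut the wedge $y\geq|x|$ into $2n$ equal angles; $\rho_0$
and $\rho_{2n}$ are the sides of the wedge. Place
\[
r_k \text{ on } \rho_{2k} \text{ at distance $1$ from $s$},
\qquad
v_k \text{ at the point } \rho_{2k-1}\cap L .
\]
Edge $(w_j,t)$ follows $\rho_{2jB}$ up to $L$ and continues straight
to $t$. Edge $(r_n,r_0)$ bends at $(0,-1)$. All other edges are
straight.

Except for its ends, edge $(r_n,r_0)$ lies outside the wedge, while
all other edges lie in the wedge. We check these other edges from top
to bottom.
\begin{itemize}
\item Above $L$, there are only segments from $t$ to distinct points
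of $L$.
\item On $L$, the item edges have disjoint interiors. The only ray
that meets the interior of an item edge $(v_k,v_{k+1})$ is
$\rho_{2k}$. It carries no edge, because $k$ is not a multiple of $B$.
\item Below $L$, the walls and the edges $(s,v_k)$ follow distinct
rays. The interior of the rim edge $(r_{k-1},r_k)$ lies strictly
between $\rho_{2k-2}$ and $\rho_{2k}$, so it meets only the edge
$(s,v_k)$.
\end{itemize}
Thus the only crossings are those of $(s,v_k)$ with $(r_{k-1},r_k)$,
for $k=1,\ldots,n$. The first of these edges bisects the apex angle of
the isosceles triangle $r_{k-1}\,s\,r_k$, and the second is its base.
So they are perpendicular, and the drawing is clean. \qed
\end{proof}

The same reduction gives two refinements. To our knowledge the first
is new, while the second recovers the hardness result of Bekos et
al.~\cite{BDLMM17}.

\begin{corollary}
\label{cor:restricted}
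The problem remains $\NP$-hard for graphs that have pathwidth at most
$4$ and a feedback vertex set of size $3$. This also holds if the
drawing is required to be $1$-planar.
\end{corollary}

\begin{proof}
Every thick edge has an endpoint in $\{s,t,r_0\}$. Deleting these
three vertices from $H^*$ therefore leaves disjoint paths with pendant
vertices attached, and isolated vertices. This is a forest of
pathwidth at most $1$, so $H^*$ has pathwidth at most $4$. The clean
drawing built from a packing is $1$-planar, and the proof of
Lemma~\ref{lem:thick} adds no crossing to it. Hence, if $H^*$ has a
straight-line RAC drawing, then it has a $1$-planar one. \qed
\end{proof}

\section{Conclusions}
\label{sec:conclusions}

We have derived the $\NP$-hardness of straight-line RAC drawing by
counting the edges at one vertex that a path can cross. The argument
does not give the $\exists\mathbb{R}$-hardness proved
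in~\cite{S23}, and it leaves two natural questions. Graphs of
treewidth at most $2$ are planar, whereas
Corollary~\ref{cor:restricted} gives hardness for treewidth $4$. What
is the complexity for treewidth $3$? Also, Property~\ref{prp:fan}
fails when edges may bend. Is there a substitute for it that yields
hardness for RAC drawings with one or two bends per edge?

\end{document}
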